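\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\pf}{\noindent{\sl Proof.\ }}
\newcommand{\rem}{\noindent{\sl Remark.\ }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\ufin}{U^{\rm fin}_{\vep}}
\newcommand{\ures}{U^{\rm res}_{\vep}}
\newcommand{\fl}[1]{\Bigl\lfloor\frac{#1}{l}\Bigr\rfloor}
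\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Restricted Young Tableaux and Irreducible Modules\\[5pt]
of Quantum Algebras of Type A at Roots of Unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\vep$ be a primitive $l$-th root of unity, with $l>1$ odd. Let $\ures$ be
Lusztig's quantum algebra of type $A_{n-1}$ at $\vep$, and $\ufin$ its finite
dimensional subalgebra. The tensor product theorem \cite{L} reduces the
irreducible $\ures$-modules to classical modules and to the irreducible
$\ufin$-modules $L(\lm)$, where $\lm$ is an $l$-restricted weight. The
Kazhdan-Lusztig formula expresses the character of $L(\lm)$ as an alternating
sum, but it provides neither a basis nor matrices for the generators.

Nakashima \cite{N} realized $L(\lm)$ inside a degeneration of the maximal cyclic
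representation of \cite{DJMM}. He asked for an explicit basis of $L(\lm)$, and
expected it to be indexed by Young tableaux which are ``restricted'' in a sense
to be found. Here we construct such tableaux for every rank and every highest
weight, and we determine the action of the generators.

We identify a semistandard tableau $T$ with its shifted Gelfand-Tsetlin pattern
$(x_{ki})$. The {\it type} of $T$ is the array of integers
$$
\fl{x_{k'i}-x_{kj}},\qquad k'\in\{k,k+1\}.
$$
To $T$ is attached a standard monomial $F_T$ in the divided powers of the
generators $f_j$. Let $v$ denote the highest weight vector. The main result
(Theorem \ref{main}) contains the following statement.

\begin{quote}\it
For each $n$ there is a finite list of types, independent of $l$ and $\lm$, such
that for every $l$ and every $l$-restricted $\lm$, the vectors $F_Tv$ with $T$ of
shape $\lm$ and of type in the list form a basis of $L(\lm)$.
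\end{quote}

Thus the restricted tableaux are the lattice points of a finite union of
polyhedra, given by linear inequalities in the $x_{ki}$ and $l$. The list is
obtained by row reduction of finitely many rational matrices, for which we give a
closed formula. The generators act by the Gelfand-Tsetlin formulas evaluated on
finitely many rational matrices, again independent of $l$ and $\lm$ (Theorem
\ref{action}). The theorems also hold for the irreducible $GL_n$-modules in every
characteristic $p$, with $l=p$, and for large $p$ the list is the same. As a
further consequence we get monomial bases of all irreducible highest weight
$\gl_n(\CC)$-modules with integral highest weight (Corollary \ref{catO}).

The difficulty with the Gelfand-Tsetlin formulas at a root of unity is that they
have poles when two entries of one row are congruent modulo $l$. They were
adapted to various families of modules in \cite{AAC}, \cite{A}, and to $n=3$ in
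\cite{DT}. The recent paper \cite{CHZ} treats generic patterns and patterns with
one singular pair of entries. In characteristic $p$, a tableau formula for the
characters of a special family of irreducible modules is given in \cite{MP}. We
impose no condition on the singularities.

Several forms of independence of $l$ are known. They include the theorem of
Andersen, Jantzen and Soergel \cite{AJS}, and the runner removal theorems
\cite{JM2}, \cite{CM}, \cite{Q}. The closest to ours is Webster's description of
modules over quantum Coulomb branches in characteristic $p$ by cylindrical KLRW
algebras \cite{W}, in which the generalized weight spaces are constant on the
cells of a toric arrangement. The new results here are the tableau bases, the
formula for the Gram matrices which select them, and the resulting matrices of the
generators. Our proofs do not use the theorems just quoted, but they borrow two
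ideas. Selecting monomials by a total order is the method of essential monomials
of Vinberg and \cite{FFL}; see also \cite{MY}. Removing invertible power series
from seminormal formulas goes back to \cite{BK}, \cite{HM}, \cite{EM} for Hecke
algebras.

Section 2 reviews the Gelfand-Tsetlin bases and the standard monomials. In
section 3 we define a matrix $G_\ga(t)$ by means of ordinary factorials and show
that it depends only on the type. In section 4 we prove that it is a Gram matrix
for the Weyl module. Section 5 contains the bases, the action of the generators
and some examples.

\section{Representations at roots of unity}

We fix $n\geq2$ and work with $\gl_n$. The Chevalley generators are $e_k,f_k$
$(1\leq k<n)$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, $e_k^{(a)}=e_k^a/[a]!$ and
$f_k^{(a)}=f_k^a/[a]!$.

\subsection{Specializations}

We treat two cases together.
\begin{itemize}
\item[(Q)] $l>1$ is odd, $\vep$ is a primitive $l$-th root of unity,
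$A=\CC[[h]]$, $q=\vep e^h$ and $t=2lh/(q-q^{-1})$.
\item[(M)] $l=p$ is a prime, $A=\ZZ_p$, $q=1$, $[m]=m$ and $t=p$.
\end{itemize}
In both cases $A$ is a complete discrete valuation ring with uniformizer $t$. For
$m\in\ZZ$ set
$$
\an m:=\begin{cases}tm/l&\text{if }l\mid m,\\ 1&\text{otherwise,}\end{cases}
$$
and define $\theta(m)$ by $[m]=\theta(m)\an m$ and $\theta(0)=1$. There are
invertible power series $\Theta_m(w)\in A[[w]]$ with
\begin{equation}\label{Theta}
\theta(m+la)=\Theta_m(ta)\qquad(a\in\ZZ).
\end{equation}
Indeed, in case (Q) put $\eta=(q-q^{-1})/2$ and
$$
\Theta_m(w)=\frac{q^me^{\eta w}-q^{-m}e^{-\eta w}}{q-q^{-1}}\quad(l\nmid m),
\qquad
\Theta_m(w)=\frac{\sinh(hm+\eta w)}{hm+\eta w}\quad(l\mid m).
$$
In case (M) take $m+w$ and $1$ respectively. In particular every $\theta(m)$ is a
unit of $A$.

\subsection{Gelfand-Tsetlin bases}

Let $\lm$ be a partition with at most $n$ parts. It is {\it $l$-restricted} if
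$\lm_i-\lm_{i+1}<l$ for $1\leq i<n$. A {\it pattern} of shape $\lm$ is an array of
integers $X=(x_{ki})_{1\leq i\leq k\leq n}$ with
$$
x_{ni}=\lm_i-i,\qquad x_{k+1,i}\geq x_{ki}>x_{k+1,i+1}.
$$
We identify $X$ with the semistandard tableau which has $x_{ki}+i$ letters
$\leq k$ in its $i$-th row. From now on a {\it row} means a row
$X_k=(x_{k1},\dots,x_{kk})$ of a pattern, and $X_0$ is empty. We order the
patterns lexicographically, reading $X_{n-1},X_{n-2},\dots,X_1$, each from left to
right. The largest pattern is $H$, with entries $x_{ki}=\lm_i-i$. Let
$\delta_{ki}$ be the array with $1$ at $(k,i)$ and $0$ elsewhere.

Let $V(\lm)$ be the irreducible module of highest weight $\lm$ over the fraction
field of $A$. By \cite{Ji}, \cite{UTS} (see \cite[2.2]{CHZ} for this
normalization), it has a basis of weight vectors $\xi_X$ such that
\begin{equation}\label{GT}
\begin{aligned}
e_k\xi_X&=-\sum_{i=1}^k\frac{\prod_{j\leq k+1}[x_{ki}-x_{k+1,j}]}
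{\prod_{j\ne i}[x_{ki}-x_{kj}]}\,\xi_{X+\delta_{ki}},\\
f_k\xi_X&=\sum_{i=1}^k\frac{\prod_{j\leq k-1}[x_{ki}-x_{k-1,j}]}
{\prod_{j\ne i}[x_{ki}-x_{kj}]}\,\xi_{X-\delta_{ki}}.
\end{aligned}
\end{equation}
Terms not indexed by patterns are omitted. For $q=1$ these are the classical
formulas. The weight of $\xi_X$ is the weight of the tableau $X$. The $\xi_X$ with
fixed $X_k,\dots,X_n$ span an irreducible module for $\gl_k$ of highest weight
$(x_{ki}+i)_i$. Set $v:=\xi_H$.

We extend the factorial to all integers by
$$
\Gamma(m):=[1][2]\cdots[m]\quad(m\geq0),\qquad
\Gamma(m):=\frac1{[m+1][m+2]\cdots[-1]}\quad(m<0).
$$
Then $\Gamma(0)=\Gamma(-1)=1$, and $\Gamma(m)=[m]\Gamma(m-1)$ for $m\neq0$. For two
rows $y,x$ put
$$
\Omega(y,x):=\prod_{i,j}\Gamma(y_i-x_j).
$$
Write $X\to_kX'$ if the patterns $X,X'$ agree outside the $k$-th row and
$x'_{ki}\leq x_{ki}$ for all $i$. Define
\begin{align}
\kappa_k(X',X)&:=\frac{\Omega(X_k,X_{k-1})\,\Omega(X'_k,X'_k)}
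{\Omega(X'_k,X_{k-1})\,\Omega(X_k,X'_k)}\qquad(X\to_kX'),\label{kappa}\\
\nu(X)&:=\prod_{k=1}^{n-1}\frac{\Omega(X_{k+1},X_k)\,\Omega(H_k,H_k)}
{\Omega(X_k,X_k)\,\Omega(H_{k+1},H_k)}.\label{nu}
\end{align}
Let ${\rm ht}(X)$ be the sum of the entries of $H-X$.

\begin{lem}\label{power}
\begin{enumerate}
\item We have $f_k^{(a)}\xi_X=\sum\kappa_k(X',X)\xi_{X'}$, summed over the $X'$
with $X\to_kX'$ and ${\rm ht}(X')={\rm ht}(X)+a$.
\item The operators $e_k$ and $f_k$ are adjoint for the bilinear form
$(\xi_X,\xi_Y)=\delta_{X,Y}(-1)^{{\rm ht}(X)}\nu(X)$.
\end{enumerate}
\end{lem}

\pf (i) Write $x=X_k$, $x'=X'_k$, $z=X_{k-1}$. By interlacing, no $z_j$ and no
$x'_j$ lies in an interval $(x'_i,x_i]$. Hence
\begin{equation}\label{kappa2}
\kappa_k(X',X)=\prod_{i=1}^k\ \prod_{x'_i<c\leq x_i}
\frac{\prod_{j\leq k-1}[c-z_j]}{\prod_{j\leq k}[c-x'_j]}.
\end{equation}
We use induction on $a$. If $x_i>x'_i$, then $X-\delta_{ki}$ is a pattern. So the
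coefficient of $\xi_{X'}$ in $f_k^{(a-1)}f_k\xi_X$ is $\kappa_k(X',X)$ times
$$
\sum_{i}\frac{\prod_j[x_i-x'_j]}{\prod_{j\ne i}[x_i-x_j]}
=\Bigl[\sum_j(x_j-x'_j)\Bigr]=[a].
$$
This identity is the residue theorem for
$\prod_j\frac{uq^{-x'_j}-q^{x'_j}}{uq^{-x_j}-q^{x_j}}\,\frac{du}u$, and it
specializes to $q=1$.

(ii) If $X'=X-\delta_{ki}$ is a pattern, then
$$
\frac{\nu(X')}{\nu(X)}=\frac{\prod_j[x_{k+1,j}-x_{ki}+1]}{\prod_j[x_{ki}-x_{k-1,j}]}
\prod_{j\neq i}\frac{[x_{ki}-x_{kj}]}{[x_{kj}-x_{ki}+1]}.
$$
Comparing with (\ref{GT}) gives $(e_k\xi_{X'},\xi_X)=(\xi_{X'},f_k\xi_X)$.\qed

Let $\UU\subset{\rm End}\,V(\lm)$ be the $A$-algebra generated by the divided
powers and the projections onto the weight spaces. Put
$$
\Lm:=\UU v,\qquad L(\lm):=\Lm/\{b\in\Lm\mid(b,\Lm)\subset tA\}.
$$
The form takes values in $A$ on $\Lm$, the module $\Lm/t\Lm$ is the Weyl module,
and $L(\lm)$ is its irreducible quotient. In case (Q), $L(\lm)$ is the irreducible
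$\ures$-module of highest weight $\lm$. For $l$-restricted $\lm$ it is the
$\ufin$-module of \cite{N}. In case (M) it is the irreducible $GL_n$-module of
highest weight $\lm$ over $\mathbb F_p$.

\subsection{Standard monomials}

For a pattern $T=(x_{ki})$ and $1\leq j\leq k<n$, set
$a_{kj}:=\sum_{i\leq j}(x_{k+1,i}-x_{ki})$ and
\begin{equation}\label{FT}
F_T:=f_1^{(a_{11})}\bigl(f_2^{(a_{22})}f_1^{(a_{21})}\bigr)\cdots
\bigl(f_{n-1}^{(a_{n-1,n-1})}\cdots f_1^{(a_{n-1,1})}\bigr).
\end{equation}
The $a_{kj}$ are the string parameters of $T$, so the vectors $F_Tv$ are related to
the global crystal basis by a unitriangular matrix over $\ZZ[q,q^{-1}]$. We use this
known fact in the following form.

\begin{pro}[\cite{Li}, \cite{LT}]\label{mono}
The vectors $F_Tv$, for $T$ of shape $\lm$, form an $A$-basis of $\Lm$.
\end{pro}

Let $T^{k,j}$ be the pattern whose $m$-th row is
\begin{equation}\label{Tkj}
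\begin{cases}
T_m&\text{if }m>k,\\
\text{the first $m$ entries of }T_{k+1}&\text{if }j<m\leq k,\\
\text{the first $m$ entries of }T_k&\text{if }m\leq j.
\end{cases}
\end{equation}
Put $N=n(n-1)/2$, and let $(k_s,j_s)_{1\leq s\leq N}$ be the sequence
$$
(n-1,1),\dots,(n-1,n-1),\ (n-2,1),\dots,(n-2,n-2),\ \dots,\ (1,1).
$$
This is the order in which the factors of $F_T$ act. With $T^{(0)}:=H$ and
$T^{(s)}:=T^{k_s,j_s}$ we have $T^{(s-1)}\to_{j_s}T^{(s)}$ and $T^{(N)}=T$.

\begin{lem}\label{tri}
Let $H=X^{(0)}\to_{j_1}X^{(1)}\to_{j_2}\cdots\to_{j_N}X^{(N)}$, where each
$X^{(s)}$ has the same row sums as $T^{(s)}$. Then $X^{(N)}\geq T$, with equality
only if $X^{(s)}=T^{(s)}$ for all $s$.
\end{lem}

\pf Put $Y=X^{(n-1)}$. Its row $Y_{n-1}$ is not changed by the later steps. For
$j<n$, interlacing gives
$$
\sum_{i\leq j}y_{n-1,i}\geq\sum_{i\leq j}y_{ji}=\sum_{i\leq j}x_{n-1,i}.
$$
So $Y_{n-1}\geq T_{n-1}$ lexicographically. If equality holds, then
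$y_{ji}=x_{n-1,i}$ for all $i\leq j<n$. Since each row is changed once in the first
$n-1$ steps, we get $X^{(s)}=T^{(s)}$ for $s\leq n-1$. Now use induction on
$n$.\qed

Lemmas \ref{power} and \ref{tri} give the triangularity (compare \cite{MY})
\begin{equation}\label{Ftri}
F_Tv=c_T\xi_T+(\text{a combination of the }\xi_X,\ X>T).
\end{equation}
By (\ref{kappa2}), the leading coefficient is
\begin{equation}\label{cT}
c_T=\prod_{s=1}^N\kappa_{j_s}(T^{(s)},T^{(s-1)})
=\prod_{i\leq j\leq k<n}\frac{\Gamma(x_{ki}-x_{kj})}{\Gamma(x_{k+1,i}-x_{kj})}.
\end{equation}

\section{Types and the matrices $G_\ga(t)$}

This section is combinatorial. Here $l\geq2$ is any integer, called the
{\it level}, and $t$ is an indeterminate.

\subsection{Definitions}

Two rows of the same length are {\it linked} if they have the same sum and the same
multiset of residues modulo $l$. Equivalently, one is obtained from the other by
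adding $l$ times an integer vector of sum zero, and rearranging. Two patterns of
shape $\lm$ are {\it linked} if their $k$-th rows are linked for every $k$. An
equivalence class $\ga$ of linked patterns is called a {\it class}.

\begin{dfn}
The type $\tau(X)$ of a pattern $X$ at level $l$ is the array of all the integers
$\lfloor(x_{k'i}-x_{kj})/l\rfloor$ with $k'\in\{k,k+1\}$.
\end{dfn}

A superscript $\circ$ will mean that every $[m]$ is replaced by $\an m$. With
$a=\lfloor m/l\rfloor$ we have
\begin{equation}\label{Gcirc}
\Gamma^\circ(m)=t^a\,a!\quad(a\geq0),\qquad
\Gamma^\circ(m)=\frac{(-t)^{a+1}}{(-a-1)!}\quad(a<0).
\end{equation}
This defines $\Omega^\circ$, $\kappa_k^\circ$ and $\nu^\circ$.

A {\it path for $T$} is a sequence of patterns
$H=X^{(0)}\to_{j_1}\cdots\to_{j_N}X^{(N)}$ in which $X^{(s)}$ is linked to
$T^{(s)}$ for every $s$. For $X,S,T$ in one class $\ga$, define
\begin{align}
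C_{X,T}&:=\sum_{\text{paths for $T$ ending at $X$}}\ \prod_{s=1}^N
\kappa^\circ_{j_s}(X^{(s)},X^{(s-1)}),\label{C}\\
G_{S,T}&:=\sum_{X\in\ga}C_{X,S}\,C_{X,T}\,\nu^\circ(X).\label{G}
\end{align}
We obtain a symmetric matrix $G_\ga(t)=(G_{S,T})_{S,T\in\ga}$ over
$\QQ[t,t^{-1}]$. By Lemma \ref{tri}, $C_{X,T}=0$ for $X<T$, and
$C_{T,T}=c_T^\circ$.

\subsection{Dependence on the type}

\begin{pro}\label{inv}
Let $T$ at level $l$ and $\tilde T$ at level $\tilde l$ have the same type; their
shapes may differ. Let $\ga,\tilde\ga$ be their classes. There is an order
preserving bijection $\ga\to\tilde\ga$, sending $T$ to $\tilde T$, which identifies
the functions $\nu^\circ$, the matrices $C$ and the matrices $G_\ga(t)$,
$G_{\tilde\ga}(t)$.
\end{pro}

\pf Put $I_k=\bigcup_i(x_{ki}+l\ZZ)$, define $\tilde I_k$ likewise, and set
$$
\varphi_k(x_{ki}+la):=\tilde x_{ki}+\tilde la.
$$
For $k'\in\{k,k+1\}$, $y\in I_{k'}$ and $x\in I_k$, equality of the types gives
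\begin{equation}\label{floor}
\Bigl\lfloor\frac{\varphi_{k'}(y)-\varphi_k(x)}{\tilde l}\Bigr\rfloor=\fl{y-x}.
\end{equation}
In particular $\varphi_{k'}(y)\geq\varphi_k(x)$ if and only if $y\geq x$. Taking
$k'=k$, we see that $\varphi_k:I_k\to\tilde I_k$ is well defined and is an
increasing bijection. It turns translation by $l$ into translation by $\tilde l$.
So two rows with entries in $I_k$ are linked if and only if their images are
linked. Also, any row linked to such a row has its entries in $I_k$. Applying
$\varphi_k$ to the $k$-th row for each $k$, we therefore get an order preserving
bijection $S\mapsto\tilde S$ from $\ga$ to $\tilde\ga$.

Let $S\in\ga$, and consider an array whose rows are linked to those of $S^{k,j}$.
Give its $m$-th row the {\it colour} $m$, $k+1$ or $k$, according to the three cases
of (\ref{Tkj}). Give all rows of $H$ the colour $n$. A row of colour $c$ has its
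entries in $I_c$, and we apply $\varphi_c$ to it. This sends $S^{k,j}$ to
$\tilde S^{k,j}$. In the $s$-th step of a path, the row $j_s$ changes its colour
from $k_s+1$ to $k_s$, and the other colours do not change.

The paths and their weights are defined by the interlacing inequalities, the
inequalities in $\to_{j_s}$, and the factors $\Gamma^\circ(y-x)$ in (\ref{kappa}).
Each of these depends only on one integer $\lfloor(y-x)/l\rfloor$, where the colour
of $y$ equals that of $x$ or exceeds it by one. The same is true of the factors of
(\ref{nu}). By (\ref{floor}), the maps $\varphi_c$ give a weight preserving bijection
from the paths for $S$ to the paths for $\tilde S$, and they preserve
$\nu^\circ$.\qed

\begin{lem}\label{finite}
The patterns of $l$-restricted shape, for all levels $l$ together, have only
finitely many types. Each of these types occurs, with a restricted shape, at every
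level $\tilde l\geq n(n+1)/2$.
\end{lem}

\pf The shape is $l$-restricted if and only if
$\lfloor(x_{n,i+1}-x_{ni})/l\rfloor=-1$ for all $i<n$. Then all entries lie in an
interval of length $(n-1)l$, which bounds the type. The entries occupy at most
$n(n+1)/2$ residues in $[0,l)$. Map these increasingly into $[0,\tilde l)$, extend
the map periodically, and add a large constant. The resulting pattern has the same
type at level $\tilde l$.\qed

\subsection{Degrees}

Since $\Gamma^\circ(-m-1)=\pm1/\Gamma^\circ(m)$, formulas (\ref{nu}) and (\ref{cT})
give
\begin{equation}\label{norm}
C_{T,T}^2\,\nu^\circ(T)=\pm\prod_{i\leq j\leq k<n}
\frac{\Gamma^\circ(x_{k+1,i}-x_{k+1,j+1}-1)\,\Gamma^\circ(x_{ki}-x_{kj})}
{\Gamma^\circ(x_{ki}-x_{k+1,j+1}-1)\,\Gamma^\circ(x_{k+1,i}-x_{kj})}.
\end{equation}
All arguments here are non-negative. The {\it degree} $d(T)$ is the exponent of $t$
in (\ref{norm}).

\begin{lem}\label{deg}
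$G_{S,T}$ is a rational multiple of $t^{(d(S)+d(T))/2}$, and $\det G_\ga(t)$ is a
non-zero rational multiple of $t^{\sum_{T\in\ga}d(T)}$.
\end{lem}

\pf The exponent of $t$ in $\Omega^\circ(y,x)$ is
$\sum_{i,j}\lfloor(y_i-x_j)/l\rfloor+\#\{(i,j)\mid y_i<x_j\}$. The first term does
not change when $x,y$ are replaced by linked rows. In all the factors of
(\ref{kappa}) and (\ref{nu}) we have $y_i<x_j$ exactly when $i>j$, so the second
term is constant. Thus the exponent of $\nu^\circ$ is constant on $\ga$, and all
paths for $T$ contribute the same power of $t$. This proves the first claim. The
second holds because $C$ is triangular.\qed

\section{Gram matrices}

We return to the cases (Q) and (M), so that $t\in A$. We shall show that replacing
$[m]$ by $\an m$ only changes the formulas of Lemma \ref{power} by invertible
operators which preserve $\Lm$.

\subsection{Diagonal operators}

For a row $x$ let $c(x)$ be the multiset union of the integer intervals
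$(-i,x_i]$. It is the multiset of contents of the partition $(x_i+i)_i$, and
\begin{equation}\label{cont}
c(x)\sqcup\{-i\}_i=(c(x)-1)\sqcup\{x_i\}_i.
\end{equation}
Let $n_r$ be the number of contents congruent to $r$ modulo $l$. By (\ref{cont}),
knowing the residues of $x$ is the same as knowing all the differences
$n_r-n_{r+1}$. Knowing the sum of $x$ is the same as knowing the size of $c(x)$.
Hence two rows are linked if and only if their contents have the same residues,
with multiplicities.

Put $\zeta(c):=q^{c-1}[c]$. Then $\zeta(c)\equiv\zeta(c')$ modulo $t$ if and only if
$c\equiv c'$ modulo $l$. We recall two standard facts.
\begin{itemize}
\item A symmetric polynomial $P$ in the Murphy elements is central in the Hecke
algebra of the symmetric group $S_d$. It acts on a Specht module by the value of $P$
at the $\zeta(c)$, where $c$ runs over the contents \cite[Chapter 3]{M}.
\item Over $\ZZ[q,q^{-1}]$, Lusztig's form of $U_q(\gl_k)$ maps onto the commutant
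of this Hecke algebra in the $d$-th tensor power of the vector representation
\cite{BLM}, \cite{Du}.
\end{itemize}
It follows that, for every $k$, $d$ and symmetric $P\in A[z_1,\dots,z_d]$, the
algebra $\UU$ contains the diagonal operator
\begin{equation}\label{diag}
\xi_X\longmapsto\begin{cases}P\bigl(\zeta(c):c\in c(X_k)\bigr)\,\xi_X
&\text{if $c(X_k)$ has $d$ elements,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\DD\subset\UU$ be the algebra generated by these operators. We regard it as an
algebra of $A$-valued functions on patterns. It is finite over the complete ring
$A$, so it is a product of local rings. Its maximal ideals come from evaluation
modulo $t$, and two patterns give the same maximal ideal exactly when they are
linked. Therefore $\DD=\prod_\ga\DD_\ga$, and $\UU$ contains the projection $1_\ga$
onto the span $V_\ga$ of the $\xi_X$ with $X\in\ga$. We get orthogonal
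decompositions
$$
\Lm=\bigoplus_\ga\Lm_\ga,\qquad L(\lm)=\bigoplus_\ga L(\lm)_\ga.
$$

\subsection{Removal of units}

Let $\Sigma$ be a finite set, and $B$ an $A$-algebra of functions $\Sigma\to A$,
each of which is constant modulo $t$. Then $B$ is a complete local ring. An element
of $B$ is invertible if its values are units. Power series over $A$ can be evaluated
on elements of $B$ whose values lie in $tA$.

Call a family $M=(M_\sigma)_{\sigma\in\Sigma}$ of finite multisets of integers
{\it admissible} for $B$ if, for every $r\in\ZZ$, the polynomial
$$
\prod_{m\in M_\sigma,\ m\equiv r\ ({\rm mod}\ l)}\Bigl(z-\frac{t(m-r)}l\Bigr)
$$
has degree independent of $\sigma$ and has coefficients in $B$. A symmetric power
series is a power series in the elementary symmetric polynomials. So every symmetric
power series over $A$ in the roots of this polynomial then belongs to $B$.

\begin{lem}\label{adm}
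The family $(c(X_k))_{X\in\ga}$ is admissible for $\DD_\ga$.
\end{lem}

\pf By (\ref{diag}), the polynomial $\prod_{c\in c(X_k)}(z-\zeta(c))$ has
coefficients in $\DD_\ga$. Modulo the maximal ideal it is a product of coprime
factors $(z-\zeta(r))^{n_r}$, one for each residue. Hensel's lemma lifts this
factorization to $\DD_\ga[z]$. By uniqueness of the lift over $A$, the factor
belonging to $r$ is $\prod_{c\equiv r}(z-\zeta(c))$ at every $X\in\ga$. So $\DD_\ga$
contains all symmetric power series in the $\zeta(c)-\zeta(r)$ with $c\equiv r$.

Now $\zeta(r+la)-\zeta(r)=\psi(ta)$, where $\psi(w)=q^{2r}(e^{2\eta w}-1)/(q^2-1)$
in case (Q) and $\psi(w)=w$ in case (M). The series $\psi$ has a compositional
inverse over $A$, and the lemma follows.\qed

\begin{lem}\label{unit}
Let $x,y$ be families of rows, each of fixed length, such that $c(x)$ and $c(y)$ are
admissible for $B$. Then $x$ and $y$ are admissible, and
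$\Omega(y,x)/\Omega^\circ(y,x)$ is a unit of $B$.
\end{lem}

\pf Constant families are admissible. Admissibility is preserved by unions and by
translations. It is also preserved by removal of an admissible subfamily, by
division of monic polynomials. So (\ref{cont}) shows that $x$ and $y$ are
admissible.

If $M$ and $M'$ are admissible, then
\begin{equation}\label{res}
\prod_{m\in M,\ m'\in M'}\theta(m-m')\in B^\times.
\end{equation}
Indeed, by (\ref{Theta}) the factors with $m\equiv r$ and $m'\equiv r'$ give an
invertible power series in the $t(m-r)/l$ and the $t(m'-r')/l$, which is symmetric
in each of the two sets of variables.

Put $g(m)=\Gamma(m)/\Gamma^\circ(m)\in A^\times$. Then $g(m)=\theta(m)g(m-1)$ for
every $m\in\ZZ$. Telescoping first in $x_j$ and then in $y_i$, we find
$$
\prod_{i,j}g(y_i-x_j)=\prod_{i,j}g(j-i)\cdot
\frac{\prod_j\prod_{c\in c(y)}\theta(c+j)}{\prod_i\prod_{c\in c(x)}\theta(y_i+1-c)}.
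$$
The first product is a constant unit, and (\ref{res}) applies to the other
two.\qed

\begin{pro}\label{Phi}
Let $\ga,\ga'$ be classes and $1\leq k<n$. Then $\UU$ contains the operator
$\Phi_k^{\ga'\ga}$ which vanishes on the classes other than $\ga$ and satisfies
$$
\Phi_k^{\ga'\ga}\xi_X=\sum_{X'\in\ga',\ X\to_kX'}\kappa_k^\circ(X',X)\,\xi_{X'}
\qquad(X\in\ga).
$$
\end{pro}

\pf We may assume that the operator is non-zero. Let $a$ be the height of $\ga'$
minus that of $\ga$. Let $B$ be the algebra of functions on $\ga'\times\ga$ spanned
by the products $u'(X')u(X)$, with $u'\in\DD_{\ga'}$ and $u\in\DD_\ga$. Multiplying
the matrix of an operator $\Psi$ entrywise by such a product gives $u'\Psi u$. Thus
$1_{\ga'}\UU1_\ga$ is stable under entrywise multiplication by $B$.

By Lemmas \ref{adm} and \ref{unit}, applied to the four factors of (\ref{kappa}),
the ratio $\kappa_k^\circ/\kappa_k$ is the restriction of an element of $B$.
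Multiplying $1_{\ga'}f_k^{(a)}1_\ga$ entrywise by this element gives
$\Phi_k^{\ga'\ga}$.\qed

\subsection{A basis adapted to the classes}

For $T\in\ga$ set $b_T:=\sum_{X\in\ga}C_{X,T}\,\xi_X$.

\begin{pro}\label{gram}
\begin{enumerate}
\item We have $b_T\in A^\times F_Tv+\sum_{S>T}A\,F_Sv$. Hence $(b_T)_{T\in\ga}$ is an
$A$-basis of $\Lm_\ga$.
\item There is $u\in\DD_\ga^\times$ such that $G_{S,T}=(b_S,u\,b_T)$ for all
$S,T\in\ga$. In particular the entries of $G_\ga(t)$ lie in $A$.
\end{enumerate}
\end{pro}

\pf (i) Let $\ga_s$ be the class of $T^{(s)}$. By (\ref{C}),
$$
b_T=\Phi_{j_N}^{\ga_N\ga_{N-1}}\cdots\Phi_{j_1}^{\ga_1\ga_0}v,
$$
so $b_T\in\Lm$ by Proposition \ref{Phi}. By Lemma \ref{tri} and (\ref{Ftri}), $b_T$
is a combination of the $F_Sv$ with $S\geq T$. The coefficients lie in $A$ by
Proposition \ref{mono}. The coefficient of $F_Tv$ is $c_T^\circ/c_T$, which is a
product of units $\theta(m)^{\pm1}$.

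(ii) The height is constant on $\ga$. By Lemmas \ref{adm} and \ref{unit}, the
function $u(X)=(-1)^{{\rm ht}(X)}\nu^\circ(X)/\nu(X)$ is a unit of $\DD_\ga$. Now
compare (\ref{G}) with Lemma \ref{power}(ii).\qed

\section{Irreducible modules}

\subsection{Restricted tableaux}

Let $\overline G_\ga$ be the reduction of $G_\ga(t)$ modulo the maximal ideal of
$A$. In case (Q), Proposition \ref{gram} shows that $G_\ga(t)$ has entries in
$\QQ[t]$, and $\overline G_\ga$ is the rational matrix $G_\ga(0)$. In case (M),
$\overline G_\ga$ is $G_\ga(p)$ modulo $p$.

\begin{dfn}
A tableau $T\in\ga$ is restricted if the row $T$ of the matrix $\overline G_\ga$ is
not a linear combination of its rows $S>T$.
\end{dfn}

We keep the notation $F_Tv$ and $b_T$ for the images of these vectors in $L(\lm)$.

\begin{thm}\label{main}
\begin{enumerate}
\item For every $\lm$, in both cases {\rm(Q)} and {\rm(M)}, the vectors $F_Tv$ with
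$T$ restricted form a basis of $L(\lm)$. So do the vectors $b_T$ with $T$ restricted.
Moreover, $T$ is restricted if and only if $F_Tv$ is not in the span of the $F_Sv$,
$S>T$, in $L(\lm)$.
\item There is a set $\RR$ of types, depending only on $n$, such that in case
{\rm(Q)}, for all $l$, $\vep$ and $\lm$,
$$
T\text{ is restricted}\iff\tau(T)\in\RR.
$$
In case {\rm(M)} the same holds with a set $\RR_p$ depending only on $n$ and $p$.
\item Fix a type $\tau$. For all sufficiently large $p$, a tableau of type $\tau$ at
level $p$ is restricted in case {\rm(M)} if and only if $\tau\in\RR$.
\item For $l$-restricted weights only a finite subset of $\RR$ is involved, and it
is determined by any one odd level $l\geq n(n+1)/2$. For $p$ larger than a bound
depending only on $n$, this subset also gives the bases of all irreducible
$GL_n$-modules with $p$-restricted highest weight.
\end{enumerate}
\end{thm}

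\pf (i) The operator $u$ of Proposition \ref{gram} is an automorphism of $\Lm_\ga$.
So a vector $b\in\Lm_\ga$ vanishes in $L(\lm)$ if and only if $(b,u\,b_T)\in tA$ for
all $T\in\ga$. Hence the linear relations among the vectors $b_T\in L(\lm)_\ga$ are
exactly the relations among the rows of $\overline G_\ga$. Since $L(\lm)$ is the
direct sum of the $L(\lm)_\ga$, a tableau $T$ is restricted if and only if $b_T$ is
not in the span of all the $b_S$ with $S>T$. By Proposition \ref{gram}(i), the
families $(b_S)_{S\geq T}$ and $(F_Sv)_{S\geq T}$ have the same span for every $T$.
This proves all the assertions of (i).

(ii) By Proposition \ref{inv}, the type of $T$ determines the ordered set $\ga$, the
position of $T$ in it, and the matrix $G_\ga(t)$ over $\QQ[t,t^{-1}]$.

(iii) We may assume that $\tau$ occurs at an odd level. Then its matrix $G_\ga(t)$
has entries in $\QQ[t]$. For large $p$ we have $G_\ga(p)\equiv G_\ga(0)$ modulo $p$,
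and every non-zero minor of $G_\ga(0)$ remains non-zero modulo $p$.

(iv) This follows from (ii), (iii) and Lemma \ref{finite}.\qed

\rem The tableaux of a given type are the integer solutions of the interlacing
inequalities and of inequalities $la\leq x_{k'i}-x_{kj}<l(a+1)$ with fixed integers
$a$. So Theorem \ref{main} expresses each weight multiplicity of $L(\lm)$ as a number
of lattice points, without cancellation. Part (iv) contains the theorem of \cite{AJS}
for $GL_n$, that the modular and quantum characters of restricted highest weight agree
for large $p$.

\subsection{Actions of the generators}

The $b_T$ are weight vectors, so it remains to describe $e_k$ and $f_k$. Let $X$ and
$X'=X-\delta_{ki}$ be patterns, with classes $\ga$ and $\ga'$. We describe the blocks
$1_{\ga'}f_k1_\ga$ and $1_\ga e_k1_{\ga'}$. Every non-zero block of $e_k$ or $f_k$
arises from such a pair. Let
$$
f^\circ:V_\ga\to V_{\ga'},\qquad e^\circ:V_{\ga'}\to V_\ga
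$$
be the same blocks with $[m]$ replaced by $\an m$ in (\ref{GT}).

Put $o_k=x_{ki}$, and $o_m=x_{m1}$ for $m\ne k$. Let $r_{mj}$ be the integer in
$(o_m-l,o_m]$ congruent to $x_{mj}$. Set $r=(r_{mj})$ and $r'=r-\delta_{ki}$. In each
row of $r$ or $r'$, congruent entries are equal. After rearranging rows, every pattern
of $\ga$ has the form $r+la$ for an integer array $a$, and every pattern of $\ga'$ has
the form $r'+la$.

Take variables $w=(w_{mj})$, on which the permutations within rows act. Let $\Sy$,
$\Sy'$, $\Sy''\subset A[[w]]$ be the invariants of the stabilizer of $r$, of the
stabilizer of $r'$, and of the intersection of these stabilizers. The rings $\Sy$ and
$\Sy'$ are power series rings in elementary symmetric polynomials, which we call their
{\it generators}. They act diagonally on $V_\ga$ and $V_{\ga'}$ respectively, by
evaluation at $w=ta$.

Together they generate $\Sy''$ topologically. Indeed, $w_{ki}$ is a difference of
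elements of degree one of $\Sy$ and $\Sy'$. Dividing by $z-w_{ki}$ then gives the
elementary symmetric polynomials of the two groups of variables containing $w_{ki}$,
with $w_{ki}$ removed. So any $u\in\Sy''$ can be written as $\sum_su'_su_s$, with
homogeneous $u_s\in\Sy$, $u'_s\in\Sy'$ and total degrees tending to infinity. We put
$$
u*f^\circ:=\sum_su'_s\,f^\circ\,u_s,\qquad u*e^\circ:=\sum_su_s\,e^\circ\,u'_s.
$$

\begin{thm}\label{action}
\begin{enumerate}
\item The operators $e^\circ$, $f^\circ$ and the generators of $\Sy$, $\Sy'$ act on
$L(\lm)$, the generators nilpotently. On $L(\lm)$ we have, as finite sums,
\begin{align*}
1_{\ga'}f_k1_\ga&=
\frac{\prod_{j\leq k-1}\Theta_{r_{ki}-r_{k-1,j}}(w_{ki}-w_{k-1,j})}
{\prod_{j\ne i}\Theta_{r_{ki}-r_{kj}}(w_{ki}-w_{kj})}*f^\circ,\\
1_{\ga}e_k1_{\ga'}&=
\frac{\prod_{j\leq k+1}\Theta_{r_{ki}-1-r_{k+1,j}}(w_{ki}-w_{k+1,j})}
{\prod_{j\ne i}\Theta_{r_{ki}-1-r_{kj}}(w_{ki}-w_{kj})}*e^\circ.
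\end{align*}
\item In case {\rm(Q)}, the matrices of $e^\circ$, $f^\circ$ and the generators in the
basis $\{b_T\mid T\text{ restricted}\}$ are rational, and depend only on $\tau(X)$,
$\tau(X')$, $k$ and $i$. In case {\rm(M)} they depend only on these data and $p$, and
for large $p$ they are the reductions of the rational matrices.
\end{enumerate}
\end{thm}

\pf (i) Suppose that a pattern of $\ga'$ is obtained from a pattern of $\ga$ by
lowering one entry of the $k$-th row by $1$. Comparing residues shows that this entry
is congruent to $r_{ki}$. So the pairs of this kind are exactly the pairs of patterns
of the form $(r+la,\,r'+la)$, with the same $a$. The operation $u*{}$ multiplies the
matrix coefficient of such a pair by $u(ta)$. Therefore the two formulas hold on
$V(\lm)$, by (\ref{GT}), (\ref{Theta}) and $[m]=\theta(m)\an m$.

The rows of the patterns in a class are admissible, by Lemmas \ref{adm} and
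\ref{unit}. So $\Sy$ and $\Sy'$ act through $\DD_\ga$ and $\DD_{\ga'}$. Their
generators lie in the maximal ideals, and hence are nilpotent modulo $t$. The two
series in the statement are units of $\Sy''$. Applying their inverses shows that
$e^\circ,f^\circ\in\UU$. Thus everything descends to $L(\lm)$.

(ii) The type of $X$, together with $k$ and $i$, determines the array $(X-r)/l$. Given
a second pair with the same types, the two bijections of Proposition \ref{inv} are
therefore $r+la\mapsto\tilde r+\tilde la$ and $r'+la\mapsto\tilde r'+\tilde la$. They
preserve the values of the generators, and the pairs considered in (i).

Each factor in the coefficients of $e^\circ$ and $f^\circ$ has the form
$\an{m+lb}$. Here $b$ is determined by $a$ and $(X-r)/l$, and $m$ is one of
$$
x_{ki}-x_{kj},\qquad x'_{ki}-x_{kj},\qquad x_{ki}-x_{k-1,j},\qquad x'_{ki}-x_{k+1,j}.
$$
The two types determine whether $l\mid m$, and in that case they determine $m/l$. In
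the first two cases this is because they contain $\lfloor\pm m/l\rfloor$. In the third
they contain $\lfloor m/l\rfloor$ and $\lfloor(m-1)/l\rfloor$. In the fourth they
contain $\lfloor-m/l\rfloor$ and $\lfloor(-m-1)/l\rfloor$.

So the matrices of our operators in the basis $(\xi_X)$ are matrices over
$\QQ[t,t^{-1}]$ which depend only on the given data. By Proposition \ref{inv}, the same
is true in the basis $(b_T)$ of $V(\lm)$. In case (Q) the latter matrices have entries
in $\QQ[t]$, since the operators preserve $\Lm$. The matrices on $L(\lm)$ are obtained
by reducing modulo the maximal ideal of $A$ and dividing by the kernels of
$\overline G_\ga$ and $\overline G_{\ga'}$. The claim for large $p$ follows as in
Theorem \ref{main}(iii).\qed

By Lemma \ref{finite}, for each $n$ a finite collection of rational matrices thus
describes the irreducible $\ufin$-modules $L(\lm)$ for all $l$. The number of non-zero
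entries in a column of $e_k$ or $f_k$ is bounded in terms of $n$ alone, although
$\dim L(\lm)$ can be as large as $l^N$. With the tensor product theorem and the
classical Gelfand-Tsetlin basis, the same finite list of types gives bases of all
finite dimensional irreducible $\ures$-modules of type ${\bf 1}$.

\subsection{Explicit inequalities}

In case (Q), Lemma \ref{deg} gives two criteria which need no row reduction. All
tableaux of $\ga$ are restricted if and only if $\sum_{T\in\ga}d(T)=0$. A tableau
$T\in\ga$ is not restricted if $\ga$ contains no tableau of degree $-d(T)$.

\medskip
\noindent{\sl Example.\ } For $n=2$ every class has one element. Let $m=\lm_1-\lm_2$
and $F_T=f_1^{(s)}$. Let $a,b,c$ be the integer parts of $m/l$, $s/l$, $(m-s)/l$. Then
$G_\ga(t)=\pm t^{a-b-c}a!/(b!\,c!)$. So Proposition \ref{gram} is an extension to Gram
matrices of the Lucas rule for the vanishing of Gaussian binomial coefficients.

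\medskip
\noindent{\sl Example.\ } Let $n=3$, $l=5$ and $\lm=(6,3,0)$. The patterns with
$S_2=(5,-1)$, $T_2=(4,0)$ and $S_1=T_1=(2)$ form a class. We find $\nu^\circ(S)=-t$,
$\nu^\circ(T)=t$ and
$$
b_S=\xi_S,\qquad b_T=\frac{\xi_T-\xi_S}t,\qquad
G_\ga(t)=\begin{pmatrix}-t&1\\1&0\end{pmatrix}.
$$
Both tableaux are restricted.

\medskip
The next proposition writes out the inequalities for a family of weights in every
rank. For $n=3$ it covers all $l$-restricted weights (compare \cite{DT}).

\begin{pro}
Let $n\geq3$ and $y_i=\lm_i-i$. Suppose that $y_1-y_{n-1}\leq l$ and $y_2-y_n\leq l$.
In both cases {\rm(Q)} and {\rm(M)}, a tableau $T=(x_{ki})$ is restricted if and only
if
$$
y_1-y_n\leq l,\quad\text{or}\quad x_{n-1,1}>y_n+l,\quad\text{or}\quad
x_{n-1,n-1}\leq y_1-l.
$$
\end{pro}

\pf We use the Jantzen sum formula (\cite[II.8.19]{Ja}, \cite{JM1}). If
$y_1-y_n\leq l$, the sum is empty and the Weyl module is irreducible. Otherwise
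$l<y_1-y_n\leq2l$, and the sum is the single Weyl character with shifted highest weight
$y'=(y_n+l,y_2,\dots,y_{n-1},y_1-l)$. This character is zero if two entries of $y'$
coincide. If not, it is irreducible because $y'_1-y'_n<l$. So the dimension of the
radical is the number of patterns with top row $y'$. This is also the number of $T$
which violate all three inequalities. It suffices to show that none of these is
restricted.

For such a $T$, a row linked to $T_{n-1}$ and different from it would have an entry
$\geq x_{n-1,n-1}+l>y_1$, which is impossible. The entries of the lower rows lie in
$[x_{n-1,n-1},x_{n-1,1}]$. This interval has length less than $l$, so they are
determined by their residues. Hence $T$ is alone in its class. In (\ref{norm}) all
arguments are less than $l$, except $y_1-y_n-1$. So $G_\ga(t)=\pm t$ and
$\overline G_\ga=0$.\qed

\subsection{Highest weight modules of $\gl_n(\CC)$}

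A finite part of $\RR$ also governs infinite dimensional modules. Let $\mu\in\ZZ^n$ be
any integral weight. Consider the integer arrays $X=(x_{ki})$ with $x_{ni}=\mu_i-i$ and
$x_{k+1,i}\geq x_{ki}$. Define $F_X\in U(\gl_n)$ by (\ref{FT}). Let $\sigma(X)$ be the
array whose entry for the pair $(k',i),(k,j)$ is $j-i$ if $x_{k'i}\geq x_{kj}$, and
$j-i-1$ otherwise. It takes only finitely many values.

\begin{cor}\label{catO}
The vectors $F_Xv_\mu$ with $\sigma(X)\in\RR$ form a basis of the irreducible
$\gl_n(\CC)$-module of highest weight $\mu$.
\end{cor}

\pf Fix the total degree $D$ of $F_X$ in the generators, and take a large prime $p$.
Put $\lm_i=\mu_i+p(n+1-i)$. Adding $p(n+1-i)$ to each $x_{ki}$ is an order preserving
bijection $X\mapsto T$ from the arrays of degree $D$ to the patterns of shape $\lm$ and
height $D$. We have $F_T=F_X$, and $\tau(T)=\sigma(X)$ at level $p$. Since
$\lm_i-\lm_{i+1}\geq D$, Proposition \ref{mono} shows that these $F_X$ form a basis of
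the degree $D$ part of $U(\mathfrak n^-)$.

The entries of their Shapovalov matrix are polynomials in the highest weight with
rational coefficients. So for large $p$ the matrices at $\mu$ and at $\lm$ are
congruent modulo $p$, and the non-zero minors at $\mu$ remain non-zero modulo $p$. By
Theorem \ref{main}(i), $F_Xv_\mu$ is independent of the $F_Yv_\mu$ with $Y>X$ if and
only if $T$ is restricted in case (M). By Theorem \ref{main}(iii), this means that
$\sigma(X)\in\RR$.\qed

Two problems remain. The list $\RR$ is defined here by row reduction of the matrices
(\ref{G}), and we have no description of it, valid for all $n$, which avoids this step.
Also, our method relies on the multiplicity free branching from $\gl_n$ to $\gl_{n-1}$.
We do not know whether the irreducible modules of the other types have monomial bases
given by linear inequalities uniformly in $l$.

\end{document}
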